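\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[A short proof of anisotropic heat kernel estimates]
{A short proof of the heat kernel estimates\\ for symmetric processes with jumps in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kang's two-sided heat kernel estimates for stable-like processes in $\R^d$ whose jumps lie in a union of symmetric cones. Both bounds come from one Duhamel formula. The proof uses neither Davies' method nor regularity theory, and the continuity of the heat kernel is deduced from the bounds.
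\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The heat kernel $p(t,x,y)$ of a Markov process in $\R^d$ is the density at $y$ of its position at time $t$, when it starts from $x$. A symmetric pure jump process is specified by its jump kernel $J(x,y)$. There is rarely a formula for $p$ in terms of $J$, so one asks whether the size of $J$ determines the size of $p$.

\medskip

For isotropic kernels the answer is classical. If $J(x,y)$ is comparable to $|x-y|^{-d-\alpha}$ with $0<\alpha<2$, then $p(t,x,y)$ is comparable to
\begin{equation}\label{e:iso}
t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}.
\end{equation}
This is due to Chen and Kumagai \cite{CK03}, after work of Bass and Levin \cite{BL02} on the lattice. At the other extreme are processes that jump only along the coordinate axes. Their heat kernels are comparable to products of one-dimensional ones; see \cite{Xu13, KKK19}, and \cite{KK21} for an extension.

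\medskip

This article concerns the intermediate case in which the jumps fill a union $\cV$ of cones. Kang \cite{Kan21} proved that \eqref{e:iso} must then be multiplied by a factor which measures the distance from $y-x$ to $\cV$. Our purpose is to give a simpler proof of that theorem.

\medskip

Several later papers revisit stable-like estimates. The upper bound \eqref{e:iso} is obtained by Aronson's method in \cite{KW21}, and by a new form of Davies' method in \cite{CGS26}. The characterization of two-sided estimates in \cite{CKW21} is simplified in \cite{Mur26}, for jump kernels that are bounded below in all directions. For cones we know of no proof other than the one in \cite{Kan21}.

\subsection{Setup and main result}
For a unit vector $\lambda\in\R^d$ and $\theta\in(0,\pi/2]$, consider the open convex cone
\[
\Gamma^+(\lambda,\theta):=\{z\in\R^d:\lambda\cdot z>|z|\cos\theta\}.
\]
Given unit vectors $\lambda_1,\dots,\lambda_n$ and $\theta_1,\dots,\theta_n\in(0,\pi/2]$, put
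\begin{equation}\label{e:V}
\cV:=\bigcup_{i=1}^n\big(\Gamma^+(\lambda_i,\theta_i)\cup\Gamma^+(-\lambda_i,\theta_i)\big),
\qquad \theta_*:=\min_i\theta_i .
\end{equation}
Let $J\ge0$ be a symmetric measurable function on $\R^d\times\R^d$ such that, for some $\kappa\ge1$,
\begin{equation}\label{e:J}
\kappa^{-1}\frac{\1_{\cV}(x-y)}{|x-y|^{d+\alpha}}\le J(x,y)\le\kappa\,\frac{\1_{\cV}(x-y)}{|x-y|^{d+\alpha}},\qquad x\ne y.
\end{equation}
It defines a Dirichlet form on $L^2(\R^d)$:
\begin{equation}\label{e:DF}
\begin{split}
\cE(u,v)&:=\iint(u(x)-u(y))(v(x)-v(y))J(x,y)\,\rd y\,\rd x,\\
\cF&:=\{u\in L^2(\R^d):\cE(u,u)<\infty\}.
\end{split}
\end{equation}

\begin{theorem}[Kang {\cite[Theorem 1.1]{Kan21}}]\label{t:main}
Let $d\ge2$ and $0<\alpha<2$, and let $\cV$, $J$ and $(\cE,\cF)$ be as in \eqref{e:V}--\eqref{e:DF}. Then $(\cE,\cF)$ is the Dirichlet form of a conservative Feller process, defined for every starting point in $\R^d$. This process has a transition density $p$ which is continuous on $(0,\infty)\times\R^d\times\R^d$, and
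\begin{equation}\label{e:main}
p(t,x,y)\asymp t^{-d/\alpha}\Big(1\wedge\frac{t}{|x-y|^\alpha}\Big)^{1+d/\alpha}\Big(1\wedge\frac{t}{\dist(y-x,\cV)^\alpha}\Big)
\end{equation}
for all $t>0$ and $x,y\in\R^d$. The constants depend only on $d,\alpha,\kappa$ and $\theta_*$.
\end{theorem}

The proof in \cite{Kan21} imports two substantial results. One is Davies' method \cite[Theorem 3.25]{CKS87} and the other is the parabolic H\"older estimate \cite[Theorem 1.2]{FK13}; each rests on an infinite iteration over $L^q$ norms. It also uses a construction of the kernel from \cite{BBCK09}, a conservativeness criterion from \cite{CKW21}, exit time estimates, the L\'evy system and a stopping time lemma from \cite{BGK09}. Its lower bound is divided into four cases. We need none of this, because of three changes.
\begin{itemize}
\item[(i)] Small jumps are controlled by one energy estimate in $L^{1+\beta}$, where $\beta=\alpha/(2d)$, applied a fixed number of times. The point is that $\int p(t,x,y)^{1+\beta}\,\rd y\le Ct^{-1/2}$ is integrable at $t=0$, which fails for the exponent $2$. The same test function gives conservativeness.
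\item[(ii)] Long jumps are handled by the single formula \eqref{e:duhamel}. It yields the rough upper bound, the sharp upper bound, and the lower bound when $y-x$ lies deep inside $\cV$.
\item[(iii)] Two long jumps join any two points, even points that are close together. The whole lower bound, including its near-diagonal part, therefore takes one computation and needs no regularity. Continuity follows from it.
\end{itemize}

Several ingredients are borrowed. Proposition \ref{p:diag} is the argument of Nash \cite{Nas58}, with the usual averaging proof of his inequality. Formula \eqref{e:duhamel} is the analytic form of Meyer's construction \cite{Mey75}, and its use for the rough upper bound follows \cite{BGK09, Kan21}. Testing with a cutoff times a power of the solution is Moser's device \cite{Mos64}; see \cite{FK13} for nonlocal versions. Our use of a power close to $1$ is akin to Nash's entropy bound. Lower bounds by two survival probabilities and one jump are known from the study of Dirichlet heat kernels \cite{BGR10, CKS14}. The passage through a point that can be reached from both $x$ and $y$ is the idea of \cite{Kan21}. The deduction of continuity from a lower bound goes back to \cite{Nas58, FS86}.

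\medskip

Section \ref{s:upper} contains the on-diagonal bound, the Duhamel formula, the energy estimate and the rough upper bound. The sharp upper bound is proved in Section \ref{s:sharp}. Section \ref{s:lower} treats conservativeness, the lower bound and continuity, and ends with the proof of Theorem \ref{t:main}.

\subsection*{Notation}
The letters $c,C$ denote positive constants that depend only on $d,\alpha,\kappa,\theta_*$ and may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We write $\wedge$ and $\vee$ for minimum and maximum, $B(x,r)$ for the open ball, and $\langle f,g\rangle=\int fg$; also $t/0=\infty$. A \emph{density} is a bounded function $f\ge0$ with $\int f=1$, and $e_{x,\delta}$ is the uniform density on $B(x,\delta)$. We put $D(h):=\dist(h,\cV)$, so that $D(h)\le|h|$. The right side of \eqref{e:main} equals $H(t,y-x)$, where
\[
H(t,h):=\frac{t}{(t^{1/\alpha}\vee|h|)^{d+\alpha}}\cdot\frac{t}{(t^{1/\alpha}\vee D(h))^{\alpha}} .
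\]

\section{Rough upper bounds and auxiliary results}\label{s:upper}

We quote only the following three textbook facts.
\begin{itemize}
\item[(F1)] A Dirichlet form $(\cE,\cF)$ on $L^2$ has a strongly continuous semigroup $(P_t)$ of self-adjoint operators, which preserve positivity and contract every $L^q$ norm. For $f\in L^2$ and $t>0$, the function $u_t=P_tf$ lies in $\cF$, is $C^1$ in $t$ with values in $L^2$, and satisfies $\langle\partial_tu_t,v\rangle=-\cE(u_t,v)$ for all $v\in\cF$ \cite[Sections 1.3--1.4]{FOT11}.
\item[(F2)] A bounded operator from $L^1(\R^d)$ to $L^\infty(\R^d)$ has an integral kernel bounded by its norm \cite{DP40}.
\item[(F3)] A semigroup of probability kernels that maps $C_0(\R^d)$ into itself, and is strongly continuous there, is the transition semigroup of a conservative Hunt process, called a Feller process \cite[Theorem I.9.4]{BG68}.
\end{itemize}
From now on $(P_t)$ is the semigroup of \eqref{e:DF}.

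\begin{proposition}\label{p:diag}
For every density $f$ and $t>0$, we have $P_tf\le Ct^{-d/\alpha}$.
\end{proposition}

\begin{proof}
Let $u=P_tf$, $m(t)=\|u\|_2^2$ and $W=\cV\cap B(0,r)$, so that $|W|\asymp r^d$. Since $\|u\|_1\le1$, \eqref{e:J} gives
\[
2|W|\,m=\int\!\!\int_W\Big[(u(x+h)-u(x))^2+2u(x)u(x+h)\Big]\rd h\,\rd x\le\kappa r^{d+\alpha}\cE(u,u)+2 .
\]
Choose $r$ so that $|W|\,m=2$. Then $m'=-2\cE(u,u)\le-cm^{1+\alpha/d}$, and hence $m(t)\le Ct^{-d/\alpha}$. Thus $\langle P_tf,g\rangle=\langle P_{t/2}f,P_{t/2}g\rangle\le Ct^{-d/\alpha}$ for every density $g$.
\end{proof}

By (F2), $P_t$ has a kernel. By Lebesgue's differentiation theorem,
\begin{equation}\label{e:defp}
p(t,x,y):=\limsup_{\delta\to0}\,\langle P_te_{x,\delta},e_{y,\delta}\rangle
\end{equation}
is a version of it. This version is defined everywhere, is symmetric, and satisfies $0\le p\le Ct^{-d/\alpha}$. For all $s,t>0$,
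\begin{equation}\label{e:CK}
p(t+s,x,y)=\int p(t,x,z)p(s,z,y)\,\rd z\quad\text{for a.e. }(x,y).
\end{equation}
For $r>0$ the jump kernel $r^{d+\alpha}J(rx,ry)$ again satisfies \eqref{e:J}, and its heat kernel \eqref{e:defp} is $r^dp(r^\alpha t,rx,ry)$. We refer to this as \emph{scaling}. It allows us to fix the value of either $|x-y|$ or $t$.

\medskip

Next we separate the long jumps. Let $N(x,y):=2J(x,y)\1_{\{|x-y|>1\}}$. Then $N\le2\kappa$ and $\int N(x,y)\,\rd y\le C$. For $u,v\in\cF$ define
\[
\cQ(u,v):=\iint_{|x-y|\le1}(u(x)-u(y))(v(x)-v(y))J(x,y)\,\rd y\,\rd x+\iint u(x)v(x)N(x,y)\,\rd y\,\rd x .
\]
The difference $\cQ(u,v)-\cE(u,v)=\iint u(x)N(x,y)v(y)\,\rd y\,\rd x$ is a bounded form on $L^2$. So $(\cQ,\cF)$ is closed, and it is a Dirichlet form. Let $(Q_t)$ be its semigroup. Differentiating $s\mapsto\langle P_sf,Q_{t-s}g\rangle$ by (F1), we get for $f,g\in L^2$
\begin{equation}\label{e:duhamel}
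\langle P_tf,g\rangle=\langle Q_tf,g\rangle+\int_0^t\!\!\iint P_sf(z)\,N(z,w)\,Q_{t-s}g(w)\,\rd z\,\rd w\,\rd s .
\end{equation}
In particular, $0\le Q_tf\le P_tf$ whenever $f\ge0$.

\medskip

We now introduce the test functions. If $\eta:\R^d\to[0,1]$ is $R^{-1}$-Lipschitz, then
\begin{equation}\label{e:cutoff}
\Upsilon_\eta(x):=\int(\eta(x)-\eta(y))^2J(x,y)\,\rd y\le\kappa\int\Big(1\wedge\frac{|h|}{R}\Big)^2\frac{\rd h}{|h|^{d+\alpha}}=CR^{-\alpha}.
\end{equation}
Multiplication by $\eta$ preserves $\cF$, because $\cE(\eta v,\eta v)\le2\cE(v,v)+2\int v^2\Upsilon_\eta$. For $\eps>0$ and $a\ge0$ put
\[
\beta:=\frac{\alpha}{2d}\in(0,1),\qquad\varphi(a):=(a+\eps)^\beta-\eps^\beta,\qquad\Phi(a):=\int_0^a\varphi(b)\,\rd b .
\]
As $\eps\downarrow0$, $\varphi(a)$ increases to $a^\beta$. From $\eps^\beta\ge\eps(a+\eps)^{\beta-1}$ we get $\varphi(a)\le a(a+\eps)^{\beta-1}$, and so
\begin{equation}\label{e:phi}
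\frac{\varphi(a)^2}{\varphi'(a)}\le\frac{a^{1+\beta}}{\beta},\qquad\frac1{\varphi'(a)}\le\frac{a+\eps}{\beta\eps^\beta}.
\end{equation}
Since $\varphi$ is concave, for $a\ge b\ge0$ and $\xi,\gamma\in\R$ we have
\begin{equation}\label{e:square}
(a-b)\big[\xi^2(\varphi(a)-\varphi(b))+2\xi\gamma\big]\ge\varphi'(a)\xi^2(a-b)^2+2\gamma\xi(a-b)\ge-\frac{\gamma^2}{\varphi'(a)} .
\end{equation}
Finally, $\varphi$ is Lipschitz and $\varphi(0)=0$. So if $f$ is a density and $u_t$ is $P_tf$ or $Q_tf$, then $\eta^2\varphi(u_t)\in\cF$ for $t>0$. For the same reason $t\mapsto\int\eta^2\Phi(u_t)$ is continuous on $[0,\infty)$ and has the derivative $\langle\partial_tu_t,\eta^2\varphi(u_t)\rangle$ for $t>0$.

\begin{lemma}\label{l:small}
There is a constant $L=L(d,\alpha)$ with the following property. If $|x_0-y_0|=L$, and $f,g$ are densities that vanish outside $B(x_0,1)$ and $B(y_0,1)$ respectively, then
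\[
\langle Q_tf,g\rangle\le Ct^2\qquad\text{for all }t>0 .
\]
\end{lemma}

\begin{proof}
Let $u_t=Q_tf$ and
\[
I_k(t):=\int_{|x-x_0|\ge2k}u_t(x)^{1+\beta}\,\rd x,\qquad k=0,1,2,\dots
\]
By Proposition \ref{p:diag}, $I_0(t)\le\|u_t\|_\infty^\beta\le Ct^{-1/2}$.

Fix $k\ge1$ and let $\eta(x)=1\wedge(|x-x_0|-2k+1)_+$. Suppose $a=u_t(x)\ge b=u_t(y)$, and put $\xi=\eta(y)$ and $\gamma=(\eta(x)-\eta(y))\varphi(a)$. Then $\eta(x)^2\varphi(a)\ge\xi^2\varphi(a)+2\xi\gamma$, so \eqref{e:square} and \eqref{e:phi} give
\[
(a-b)\big(\eta(x)^2\varphi(a)-\eta(y)^2\varphi(b)\big)\ge-\beta^{-1}a^{1+\beta}(\eta(x)-\eta(y))^2 .
\]
The left side is symmetric in $x$ and $y$, and the second integral in $\cQ(u_t,\eta^2\varphi(u_t))$ is non-negative. Therefore
\begin{align*}
\frac{\rd}{\rd t}\int\eta^2\Phi(u_t)&=-\cQ(u_t,\eta^2\varphi(u_t))\\
&\le\frac2\beta\int u_t(x)^{1+\beta}\int_{|x-y|\le1}(\eta(x)-\eta(y))^2J(x,y)\,\rd y\,\rd x\le CI_{k-1}(t),
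\end{align*}
because the inner integral is bounded by \eqref{e:cutoff} and vanishes for $|x-x_0|<2k-2$. Note that $\eta^2\Phi(f)=0$, and that $\eta(x)=1$ for $|x-x_0|\ge2k$. Integrating in time and letting $\eps\downarrow0$, we obtain $I_k(t)\le C\int_0^tI_{k-1}(s)\,\rd s$. By induction,
\[
I_k(t)\le C^{k+1}t^{k-1/2}.
\]

Now take $k=\lceil d/\alpha\rceil+5$ and $L=4k$, and let $v_t=Q_tg$. Since $\int v_t\le1$, H\"older's inequality and Proposition \ref{p:diag} give, for $t\le1$,
\[
\Big(\int_{|x-x_0|\ge2k}u_tv_t\Big)^{1+\beta}\le\int_{|x-x_0|\ge2k}u_t^{1+\beta}v_t\le Ct^{-d/\alpha}I_k(t)\le Ct^4 .
\]
The same bound holds on $\{|x-y_0|\ge2k\}$, by exchanging $f$ and $g$. These two sets cover $\R^d$, so $\langle Q_{2t}f,g\rangle=\langle u_t,v_t\rangle\le Ct^2$ for $t\le1$. For $t>1$ this bound follows from Proposition \ref{p:diag}.
\end{proof}

\begin{theorem}\label{t:rough}
For all $t>0$ and $x\neq y$, we have $p(t,x,y)\le Ct|x-y|^{-d-\alpha}$. Consequently, for $r>0$ and $0<\delta\le r/2$,
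\begin{equation}\label{e:tail}
\int_{B(x,r)^c}p(t,x,z)\,\rd z\le\frac{Ct}{r^\alpha}\qquad\text{and}\qquad\int_{B(x,r)^c}P_te_{x,\delta}\le\frac{Ct}{r^\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
By scaling we may assume that $|x-y|=L$, and then, by Proposition \ref{p:diag}, that $t\le1$. Apply \eqref{e:duhamel} to $f=e_{x,\delta}$ and $g=e_{y,\delta}$ with $\delta\le1$. Lemma \ref{l:small} and $N\le2\kappa$ give $\langle P_tf,g\rangle\le Ct^2+2\kappa t\le Ct$. Now let $\delta\to0$. The bounds \eqref{e:tail} follow by integration.
\end{proof}

\section{Sharp upper bounds}\label{s:sharp}

The last factor in \eqref{e:main} appears when \eqref{e:tail} is put back into \eqref{e:duhamel}.

\begin{theorem}\label{t:upper}
For all $t>0$ and $x,y\in\R^d$, we have $p(t,x,y)\le CH(t,y-x)$.
\end{theorem}

\begin{proof}
Let $D=D(y-x)$. If $D\le t^{1/\alpha}$, the claim is contained in Proposition \ref{p:diag} and Theorem \ref{t:rough}. Otherwise we may assume by scaling that $t^{1/\alpha}<D\le|x-y|=L$, and we must show that $p(t,x,y)\le Ct^2D^{-\alpha}$.

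Let $f=e_{x,\delta}$ and $g=e_{y,\delta}$ with $\delta\le1\wedge(D/4)$. If $z\in B(x,D/2)$ and $w\in B(y,D/2)$, then $w-z\notin\cV$, and so $N(z,w)=0$. Hence, by \eqref{e:tail}, for $0<s<t$,
\[
\iint P_sf(z)N(z,w)Q_{t-s}g(w)\,\rd z\,\rd w\le2\kappa\int_{B(x,D/2)^c}P_sf+2\kappa\int_{B(y,D/2)^c}P_{t-s}g\le\frac{Ct}{D^\alpha}.
\]
By \eqref{e:duhamel}, Lemma \ref{l:small} and $D\le L$, we get $\langle P_tf,g\rangle\le Ct^2+Ct^2D^{-\alpha}\le Ct^2D^{-\alpha}$. Now let $\delta\to0$.
\end{proof}

\section{Lower bounds and continuity}\label{s:lower}

We begin by showing that no mass is lost.

\begin{proposition}\label{p:cons}
For every $t>0$ and every density $f$, we have $\int P_tf=1$. Equivalently, $\int p(t,x,y)\,\rd y=1$ for a.e.\ $x$.
\end{proposition}

\begin{proof}
Let $u_t=P_tf$. For $R>0$ put $\eta(x)=1\wedge(2-|x|/R)_+$ and $\eps=R^{-d}$. Since $\eta$ vanishes outside $B(0,2R)$, symmetry and \eqref{e:cutoff} give
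\[
\cE(\eta,\eta)=\int\Upsilon_\eta\le2\int_{B(0,2R)}\Upsilon_\eta\le CR^{d-\alpha}.
\]
Fix a number $\xi>0$. Apply \eqref{e:square} with $a=u_t(x)\ge b=u_t(y)$ and $\gamma=\eta(y)-\eta(x)$. By symmetry in $x$ and $y$, \eqref{e:phi} and \eqref{e:cutoff},
\begin{align*}
\frac{\rd}{\rd t}\int\big(\xi^2\Phi(u_t)-2\xi\eta u_t\big)&=-\cE\big(u_t,\xi^2\varphi(u_t)-2\xi\eta\big)\\
&\le\frac{2}{\beta\eps^\beta}\int(u_t+\eps)\Upsilon_\eta\le CR^{d\beta-\alpha}=CR^{-\alpha/2}.
\end{align*}
Integrating in time and using $0\le\Phi(a)\le a^{1+\beta}$, we find
\[
2\xi\int\eta\,(f-u_t)\le\xi^2\int f^{1+\beta}+CtR^{-\alpha/2}.
\]
Let $R\to\infty$, divide by $\xi$, and let $\xi\to0$. This gives $\int u_t\ge1$, and (F1) gives the reverse inequality.
\end{proof}

If $y-x$ lies deep inside $\cV$, one long jump leads from $x$ to $y$.

\begin{proposition}\label{p:one}
There is a constant $K=K(d,\alpha,\kappa,\theta_*)$ such that
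\[
p(t,x,y)\ge\frac{ct}{|x-y|^{d+\alpha}}\qquad\text{whenever}\quad B(y-x,Kt^{1/\alpha})\subset\cV .
\]
\end{proposition}

\begin{proof}
Let $\delta\le1/2$. In \eqref{e:duhamel} take $f=e_{x,\delta}$ and $g=\1_{B(0,R)}$, and let $R\to\infty$. By Proposition \ref{p:cons} and $\int N(z,w)\,\rd w\le C$, we get $\int Q_te_{x,\delta}\ge1-Ct$. By \eqref{e:tail}, there is thus a constant $t_0>0$ such that
\[
\int_{B(x,1)}P_se_{x,\delta}\ge\int_{B(x,1)}Q_se_{x,\delta}\ge\frac12\qquad\text{for all }s\le t_0\text{ and }x\in\R^d .
\]
Put $K=3t_0^{-1/\alpha}$. By scaling we may assume that $t=t_0$. Then $B(y-x,3)\subset\cV$, and $|x-y|\ge3$ because $0\notin\cV$. For $z\in B(x,1)$ and $w\in B(y,1)$ we have $w-z\in\cV$ and $1<|w-z|\le2|x-y|$, so $N(z,w)\ge c|x-y|^{-d-\alpha}$. Now \eqref{e:duhamel} gives $\langle P_{t_0}e_{x,\delta},e_{y,\delta}\rangle\ge\frac14ct_0|x-y|^{-d-\alpha}$, and we let $\delta\to0$.
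\end{proof}

Two such jumps suffice for every pair of points.

\begin{theorem}\label{t:lower}
For all $t>0$ and $x,y\in\R^d$, we have $p(t,x,y)\ge cH(t,y-x)$.
\end{theorem}

\begin{proof}
Let $h=y-x$ and $\ell=t^{1/\alpha}+D(h)$, and choose $v\in\cV$ with $|h-v|<\ell$. Then $v$ lies in one of the convex cones $\Gamma^+$ in \eqref{e:V}; let $\lambda$ be its axis. We have $B(\lambda,\sin\theta_*)\subset\Gamma^+$ and, by convexity, $v+\Gamma^+\subset\Gamma^+$. So with $M=(K+2)/\sin\theta_*$,
\[
B\big(M\ell\lambda,(K+2)\ell\big)\subset\cV\qquad\text{and}\qquad B\big(v+M\ell\lambda,(K+2)\ell\big)\subset\cV .
\]
Let $z\in U:=B(y+M\ell\lambda,\ell)$. Then $z-y$ is within $\ell$ of the centre of the first ball, and $z-x$ is within $2\ell$ of the centre of the second. Since $\ell\ge t^{1/\alpha}$, Proposition \ref{p:one} applies to both $p(t,y,z)$ and $p(t,x,z)$. Moreover $|z-y|\le C\ell$ and $|z-x|\le|h|+C\ell\le C(t^{1/\alpha}\vee|h|)$. Therefore
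\[
\int_Up(t,x,z)p(t,z,y)\,\rd z\ge c\,\ell^d\cdot\frac{t}{(t^{1/\alpha}\vee|h|)^{d+\alpha}}\cdot\frac{t}{\ell^{d+\alpha}}\ge cH(2t,h).
\]
By \eqref{e:CK}, $p(2t,x,y)\ge cH(2t,y-x)$ for a.e.\ $(x,y)$. As $H$ is continuous, \eqref{e:defp} extends this to all $(x,y)$.
\end{proof}

It remains to prove continuity. Write $\osc_Bg$ for the essential supremum of $g$ on $B$ minus its essential infimum. For $\rho>0$ define
\[
\omega(\rho):=\sup\Big\{\osc_{B(x_0,\rho t^{1/\alpha})}P_tf\ :\ t>0,\ x_0\in\R^d,\ f\in L^2,\ 0\le f\le1\Big\}.
\]
This function is non-decreasing and bounded by $1$.

\begin{lemma}\label{l:osc}
We have $\omega(0+)=0$.
\end{lemma}

\begin{proof}
Let $\rho^\alpha\le1/2$ and $M\ge2$, and let $t,x_0,f$ be as in the definition of $\omega$. Put
\[
r=\rho t^{1/\alpha},\qquad s=r^\alpha,\qquad B=B(x_0,r),\qquad B'=B(x_0,Mr),\qquad g=P_{t-s}f .
\]
Let $m$ be the essential infimum of $g$ on $B'$. Then $|g-m|\le1$ on $\R^d$. Since $t-s\ge t/2$, we also have $0\le g-m\le\omega(2^{1/\alpha}M\rho)$ a.e.\ on $B'$.

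By Theorem \ref{t:lower}, there is a constant $\sigma\in(0,1)$ such that
\[
\mu(x,z):=p(s,x,z)-\sigma e_{x_0,r}(z)\ge0\qquad\text{for }x\in B,\ z\in\R^d .
\]
For a.e.\ $x\in B$, the function $\mu(x,\cdot)$ has mass $1-\sigma$ by Proposition \ref{p:cons}, and its mass outside $B'$ is at most $CM^{-\alpha}$ by \eqref{e:tail}. Write
\[
P_tf(x)=P_sg(x)=\sigma\langle g,e_{x_0,r}\rangle+(1-\sigma)m+\int\mu(x,z)(g(z)-m)\,\rd z .
\]
Only the last term depends on $x$, and it lies between $-CM^{-\alpha}$ and $(1-\sigma)\omega(2^{1/\alpha}M\rho)+CM^{-\alpha}$. Hence
\[
\omega(\rho)\le(1-\sigma)\,\omega(2^{1/\alpha}M\rho)+CM^{-\alpha}.
\]
Letting $\rho\to0$ and then $M\to\infty$, we get $\omega(0+)\le(1-\sigma)\omega(0+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorems \ref{t:upper} and \ref{t:lower} give \eqref{e:main} for the function $p$ in \eqref{e:defp}.

Next we show that $p$ is continuous. The function $p_\delta(t,x,y):=\langle P_te_{x,\delta},e_{y,\delta}\rangle$ is jointly continuous, because the semigroup and the translations are strongly continuous on $L^2$. For any density $f$ we have $P_tf=P_{t/2}(P_{t/2}f)$ and $0\le P_{t/2}f\le Ct^{-d/\alpha}$. So the oscillation of $P_tf$ on a ball of radius $\delta$ is at most $Ct^{-d/\alpha}\omega(\delta(2/t)^{1/\alpha})$. For $\delta'<\delta$ it follows that
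\begin{align*}
|p_\delta-p_{\delta'}|(t,x,y)&\le|\langle P_te_{x,\delta},e_{y,\delta}-e_{y,\delta'}\rangle|+|\langle e_{x,\delta}-e_{x,\delta'},P_te_{y,\delta'}\rangle|\\
&\le Ct^{-d/\alpha}\omega\big(\delta(2/t)^{1/\alpha}\big).
\end{align*}
By Lemma \ref{l:osc}, $p_\delta\to p$ locally uniformly on $(0,\infty)\times\R^d\times\R^d$. Thus $p$ is continuous.

Finally, put $T_tf(x):=\int p(t,x,x+h)f(x+h)\,\rd h$. We have $p(t,x,x+h)\le CH(t,h)$, and $H(t,\cdot)$ is integrable. By dominated convergence, \eqref{e:CK} and $T_t1=1$ hold at every point, and $T_t$ maps $C_0(\R^d)$ into itself. For $f\in C_0(\R^d)$ and $r>0$, \eqref{e:tail} gives
\[
\|T_tf-f\|_\infty\le\sup_{|x-y|<r}|f(x)-f(y)|+Ctr^{-\alpha}\|f\|_\infty ,
\]
so $(T_t)$ is strongly continuous on $C_0(\R^d)$. By (F3), $p$ is the transition density of a conservative Feller process that can start at any point. Since $T_tf=P_tf$ a.e.\ for $f\in L^2$, the Dirichlet form of this process is $(\cE,\cF)$.
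\end{proof}

\end{document}
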